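\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of the Abreu approximation theorem]{A short proof of the approximation of convexity-constrained minimizers by singular Abreu equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le proved that a family of singular Abreu equations is solvable and that its solutions subconverge to a minimizer of a convex functional under a convexity constraint, with no uniform convexity of the Lagrangian or of the barrier. We give a short proof of both assertions. One inequality, obtained by testing the equation against a competitor, yields the uniform bound and the convergence. Solvability follows from the maximum principle, the Caffarelli--Guti\'errez Harnack inequality and the Trudinger--Wang Schauder estimate. The proof also shows that the perturbation of the barrier in Le's scheme can be omitted.
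\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Le \cite{Le19}, which approximates solutions of variational problems with a convexity constraint by solutions of fourth order equations. We describe the setting first.

\subsection{The variational problem and the approximating equations}
Let $\Omega_0\subset\subset\Omega$ be bounded, smooth, convex domains in $\R^n$, $n\geq 2$, with $\Omega$ uniformly convex. Fix a smooth defining function $\rho$ of $\Omega$, negative inside, with $D^2\rho\geq\gamma I_n$ for some $\gamma>0$. Let $\varphi,\psi\in C^\infty(\ov\Omega)$, where $\varphi$ is convex and $\min_{\p\Omega}\psi>0$, and let $0\leq\theta<1/n$. The Lagrangian $F(x,z,p)=F^0(x,z)+F^1(x,p)$ is smooth on $\R^n\times\R\times\R^n$ and satisfies
\begin{equation}\label{hyp}
F^0_{zz}\geq 0,\qquad 0\leq (F^1_{p_ip_j})\leq C_\ast I_n\qquad\text{for } x\in\Omega_0 .
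\end{equation}
The problem is to minimize
\begin{equation}\label{prob}
J(v)=\int_{\Omega_0}F(x,v,Dv)\,dx\quad\text{over}\quad
\bar S[\varphi,\Omega_0]=\{v \text{ convex on }\ov\Omega:\ v=\varphi\text{ outside }\Omega_0\}.
\end{equation}
Examples come from the Rochet--Chon\'e model of the monopolist's problem \cite{RC} and from the wrinkling of thin shells \cite{T}. In both, $F$ is affine in $z$.

Choose numbers $a_\e\in[0,1]$ with $a_\e\to0$ as $\e\to0$, and define the convex functions
\[
\varphi_\e=\varphi+a_\e(e^\rho-1).
\]
For $u\in C^2(\ov\Omega)$, let $U=(U^{ij})$ be the cofactor matrix of $D^2u$. Summing over repeated indices, put
\[
f_\e[u]=\begin{cases}
F_z(x,u,Du)-\dfrac{\p}{\p x_i}\big(F_{p_i}(x,u,Du)\big)&\text{in }\Omega_0,\\[4pt]
(u-\varphi_\e)/\e&\text{in }\Omega\setminus\Omega_0.
\end{cases}
\]
The approximating system is
\begin{equation}\label{Ab}
\left\{
\begin{alignedat}{2}
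\e\, U^{ij}w_{ij}&=f_\e[u],\quad w=(\det D^2u)^{\theta-1}\quad&&\text{in }\Omega,\\
u&=\varphi,\quad w=\psi&&\text{on }\p\Omega .
\end{alignedat}
\right.
\end{equation}
A \emph{solution} always means a uniformly convex $u\in W^{4,q}(\Omega)$ with $q>n$. Thus $u\in C^3(\ov\Omega)$, $w\in W^{2,q}(\Omega)$, and $w>0$ on $\ov\Omega$.

\subsection{Earlier work}
Carlier and Radice \cite{CR} introduced this scheme, with $a_\e=0$, for $F^1\equiv0$. Le \cite{Le18} allowed gradient dependence when $n=2$. Both papers require $\varphi$ and $F^0(x,\cdot)$ to be uniformly convex. These requirements were removed in \cite{Le19}, where $a_\e=0$ if $\varphi$ is uniformly convex and $a_\e=\e^{1/(3n^2)}$ otherwise.

The proof in \cite{Le19} has three parts.
\begin{itemize}
\item A uniform bound comes from comparing the fourth order operators of $u$ and $\varphi_\e$ by concavity. This involves negative powers of $\det D^2\varphi_\e$, which dictate the size of $a_\e$.
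\item Convergence is a separate argument. It compares the values of a penalized functional containing $\det D^2v$ at $u$ and at nonsmooth competitors $v$, using an inequality from \cite{Le18}.
\item Solvability is referred to \cite{CR,Le18}. For gradient-dependent $F$ it rests on global $W^{2,1+\delta}$ estimates for the Monge--Amp\`ere equation and on the global H\"older estimate of \cite{LN} for its linearization with right-hand side in $L^q$, $q>n/2$.
\end{itemize}
For $\theta=0$, Le \cite{Le23} later treated gradient dependence in all dimensions, and Kim \cite{K25} treated general Lagrangians by changing the penalty. These papers reuse the first of the three parts. Their solvability proofs use a twisted Harnack inequality and Savin's boundary localization theorem \cite{S}.

\subsection{The main result}
With the choice of $a_\e$ just described, the following is \cite[Theorem 1.4]{Le19}.

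\begin{thm}\label{main}
In the setting above, assume that $n=2$ or $F^1\equiv0$. There is $\e_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] For $0<\e\leq\e_0$, the system \eqref{Ab} has a solution that belongs to $W^{4,q}(\Omega)$ for every $q<\infty$.
\item[(ii)] If $\e_k\to0$ and $u_k$ solves \eqref{Ab} with $\e=\e_k$, then a subsequence of $\{u_k\}$ converges locally uniformly in $\Omega$ to a minimizer of \eqref{prob}.
\end{enumerate}
\end{thm}

\begin{rem}
We may take $a_\e=0$ for every convex $\varphi$. So the original scheme of \cite{CR,Le18} needs no modification when uniform convexity fails. The growth conditions on $F^0_z$ and $F^1_{p_ix_i}$ listed in \cite{Le19} are not needed as separate hypotheses. We do not address the extensions in \cite{Le23,K25}.
\end{rem}

The proof rests on two observations. First, multiply the equation by $u-v$, with $v$ a convex competitor, and integrate by parts. Then $D^2v$ appears only in the term $wU^{ij}v_{ij}$, which is nonnegative and can be discarded. The resulting inequality replaces the first two parts above, and no Hessian determinant other than that of $u$ ever appears. Second, the right-hand side of the equation is controlled pointwise by $\tr U$. Quadratic barriers then reduce the H\"older estimate for $w$ to the interior Harnack inequality for the homogeneous equation. This removes the need for $W^{2,1+\delta}$ estimates, inhomogeneous Harnack inequalities and boundary localization.

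Several ingredients are borrowed. The positivity of the pairing with a convex function is familiar from Donaldson's work on Abreu's equation \cite{D} and from barrier methods in optimization. In dimension one, Kim \cite{K24} tested the equation against $u-\varphi$ to get the uniform bound. The boundary expansion of $U^{ij}\nu_i\nu_j$ is used in \cite{CW,Le18,Le19}, and the identity $\Delta u=\tr U$ for $n=2$ is used in \cite{Le18}. The auxiliary function $\log w-Cu$ is due to Chau and Weinkove \cite{CW}. The boundary barrier for $w$ and the homotopy follow Trudinger and Wang \cite{TW}. In Lemma \ref{holder}, the volume comparison is in the spirit of Caffarelli \cite{C}, and the interior and boundary estimates are joined as in \cite{Le13}.

Section \ref{lemmas} states the two regularity theorems that we quote and proves two lemmas. Section \ref{proof} proves Theorem \ref{main}.

\section{A convexity lemma and a H\"older lemma}\label{lemmas}

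Let $\nu$ be the outer unit normal of $\p\Omega$ and $\II$ its second fundamental form, which is positive definite. Write $D^2_T$ for the restriction of the Hessian to the tangent space of $\p\Omega$. For a convex $u\in C^2(\ov\Omega)$ with $u=\varphi$ on $\p\Omega$, set
\[
L=U^{ij}\p_{ij},\qquad m=1+\|u\|_{L^\infty(\Omega)},\qquad s=(u-\varphi)_\nu,\qquad U^{\nu\nu}=U^{ij}\nu_i\nu_j .
\]

\begin{lem}\label{cvx}
With $C$ depending only on $\Omega_0$, $\Omega$ and $\varphi$:
\begin{enumerate}
\item[(a)] $|Du|\leq Cm$ on $\ov{\Omega_0}$, and $m\leq C+C\|u\|_{L^2(\Omega\setminus\Omega_0)}$.
\item[(b)] At every point of $\p\Omega$, we have $U^{\nu\nu}=\det(D^2_T\varphi+s\,\II)$, $s\geq-C$ and $m\leq C(1+|s|)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The gradient bound holds because $u$ is convex and $\dist(\Omega_0,\p\Omega)>0$. The function $g=\max_{\p\Omega}\varphi-u$ is concave and nonnegative. For $x,y\in\Omega$, prolonging the segment from $y$ to $x$ until it meets $\p\Omega$ gives
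\[
g(x)\geq g(y)\,\dist(x,\p\Omega)/\diam\Omega .
\]
Integration over $x\in\Omega\setminus\Omega_0$ yields $\sup g\leq C\int_{\Omega\setminus\Omega_0}g\,dx$, and the second bound follows.

(b) Since $u-\varphi$ vanishes on $\p\Omega$, we have $Du=D\varphi+s\nu$ and $D^2_Tu=D^2_T\varphi+s\,\II$ there. The last matrix has determinant $U^{\nu\nu}$. It is nonnegative, so $s\geq-C$. Finally, $u$ lies below $\max_{\p\Omega}\varphi$ and above its tangent plane at any boundary point, so $m\leq C(1+|s|)$.
\end{proof}

Apart from textbook material, we quote only the next two theorems. The earlier proofs rely on them as well. The section of $u$ at $x$ of height $h$ is
\[
S(x,h)=\{y\in\ov\Omega:\ u(y)<u(x)+Du(x)\cdot(y-x)+h\}.
\]

\begin{thm}[Caffarelli--Guti\'errez \cite{CG}]\label{CGthm}
Let $u\in C^2(\Omega)$ be convex with $0<\lambda\leq\det D^2u\leq\Lambda$. There are $\tau\in(0,1)$ and $C$, depending only on $n,\lambda,\Lambda$, such that every nonnegative $C^2$ solution of $L\xi=0$ in a section $S(x,h)\subset\subset\Omega$ satisfies $\sup_{S(x,\tau h)}\xi\leq C\inf_{S(x,\tau h)}\xi$.
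\end{thm}

\begin{thm}[Trudinger--Wang {\cite[Theorem 1.1]{TW}}]\label{TWthm}
Let $0<\beta<1$ and let $g\in C^\beta(\ov\Omega)$ be positive on $\ov\Omega$. The unique convex solution of $\det D^2u=g$ in $\Omega$, $u=\varphi$ on $\p\Omega$, belongs to $C^{2,\beta}(\ov\Omega)$. Its norm there is bounded in terms of $n,\beta,\Omega,\varphi$, $\min g$ and $\|g\|_{C^\beta(\ov\Omega)}$.
\end{thm}

We also use the following barrier estimate, for uniformly convex $u\in C^2(\ov\Omega)$. Let $\omega\subset\Omega$ be a domain and let $b\in C^2(\ov\omega)$ satisfy $D^2b\geq I_n$ in $\omega$ and $b\leq0$ on $\p\omega$. For $\xi\in W^{2,n}_{\rm loc}(\omega)\cap C(\ov\omega)$,
\begin{equation}\label{barrier}
|L\xi|\leq M\tr U\ \text{ in }\omega\quad\text{and}\quad \xi=0\ \text{ on }\p\omega
\qquad\Longrightarrow\qquad|\xi|\leq M|b|\ \text{ in }\omega .
\end{equation}
Indeed, $L(Mb\pm\xi)\geq0$, so the maximum principle \cite[Theorem 9.1]{GT} applies.

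\begin{lem}\label{holder}
Let $u\in C^3(\ov\Omega)$ be convex, with $u=\varphi$ on $\p\Omega$ and $0<\lambda\leq\det D^2u\leq\Lambda$. Let $w\in W^{2,q}(\Omega)$, $q>n$, satisfy $|Lw|\leq M\tr U$ in $\Omega$ and $w=\chi$ on $\p\Omega$, where $\|\chi\|_{C^2(\ov\Omega)}\leq M$. Then $\|w\|_{C^\beta(\ov\Omega)}\leq C$, where $\beta\in(0,1)$ depends only on $n,\lambda,\Lambda$, and $C$ depends also on $\Omega,\varphi,M$.
\end{lem}

\begin{proof}
By comparison for the Monge--Amp\`ere equation, $u\geq\varphi+C\rho$. Hence $s\leq C$, and Lemma \ref{cvx}(b) gives $|s|\leq C$. Thus $|Du|\leq C$ on $\p\Omega$ and, by convexity, in $\Omega$. Applying \eqref{barrier} with $b=\rho/\gamma$ gives
\begin{equation}\label{bdry}
|w-\chi|\leq C\dist(\cdot,\p\Omega).
\end{equation}
Fix $x\in\Omega$. Write $\delta=\dist(x,\p\Omega)$, $g(y)=u(y)-u(x)-Du(x)\cdot(y-x)$ and $S_h=S(x,h)=\{g<h\}$.

\smallskip
{\it Step 1: $S_{h_0}\subset\subset\Omega$ for $h_0=c\delta^2$, with $c>0$ small.}
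Let $H=g(z)=\min_{\p\Omega}g$, so that $0<H\leq C$. The restriction of $g$ to $\p\Omega$ is bounded in $C^2$ and has a minimum at $z$. Hence $g\leq CH$ on the cap $\Gamma=\p\Omega\cap B_{\sqrt H}(z)$, and so $0\leq g\leq CH$ on the convex hull $K$ of $\Gamma\cup\{x\}$. Since $K$ contains the cone over $\Gamma$ with vertex $x$,
\[
|K|\geq\frac1n\int_\Gamma(y-x)\cdot\nu\,dS\geq c\,\delta H^{(n-1)/2}.
\]
By John's lemma, $K$ contains an ellipsoid of volume at least $n^{-n}|K|$. After a volume-preserving affine change of variables, this ellipsoid is a ball $B_r(0)$. There the comparison principle gives $g\leq CH+\frac12\lambda^{1/n}(|y|^2-r^2)$. At the center we get $r^2\leq CH$, so $|K|\leq CH^{n/2}$. The two volume bounds give $H\geq c\delta^2$, which proves the claim after decreasing $c$.

\smallskip
{\it Step 2: oscillation in sections.}
Apply Theorem \ref{CGthm} to $\sup\xi-\xi$ and $\xi-\inf\xi$ and iterate. This gives $\alpha=\alpha(n,\lambda,\Lambda)\in(0,1)$ such that
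\begin{equation}\label{osc}
\osc_{S_r}\xi\leq C(r/h)^\alpha\osc_{S_h}\xi\qquad\text{if }L\xi=0\text{ in }S_h\text{ and }0<r\leq h\leq h_0 .
\end{equation}
Linear functions solve $L\xi=0$, so \eqref{osc} implies $\diam S_h\leq C(h/h_0)^\alpha$ for $h\leq h_0$.

Let $\bar w$ solve $L\bar w=0$ in $S_h$ with $\bar w=w$ on $\p S_h$ \cite[Theorem 6.13]{GT}. Then $|\bar w|\leq\sup|w|\leq C$. By \eqref{barrier} with $b(y)=\frac12\big(|y-x|^2-(\diam S_h)^2\big)$, we have $|w-\bar w|\leq C(h/h_0)^{2\alpha}$ in $S_h$. Given $r\leq h_0$, take $h=\sqrt{rh_0}$ and apply \eqref{osc} to $\bar w$:
\[
\osc_{S_r}w\leq C(r/h)^\alpha+C(h/h_0)^{2\alpha}\leq C(r/h_0)^{\alpha/2}.
\]
The bound $\osc_{S_r}w\leq C(r/h_0)^{\alpha/2}$ also holds for $r>h_0$, because $|w|\leq C$.

\smallskip
{\it Step 3: conclusion.}
Since $|Du|\leq C$, any $y\in\ov\Omega\setminus\{x\}$ lies in $S_r$ with $r=C|x-y|$. Step 2 and \eqref{bdry} therefore give
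\[
|w(x)-w(y)|\leq C\min\big\{(|x-y|/\delta^2)^{\alpha/2},\ \delta+|x-y|\big\}.
\]
Use the first bound if $|x-y|\leq\delta^4$ and the second otherwise. The lemma follows with $\beta=\alpha/4$.
\end{proof}

\section{Proof of the main result}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $t\in[0,1]$, put $\psi_t=t\psi+1-t$ and consider
\begin{equation}\label{Abt}
\e Lw=t f_\e[u],\quad w=(\det D^2u)^{\theta-1}\quad\text{in }\Omega,\qquad u=\varphi,\quad w=\psi_t\quad\text{on }\p\Omega .
\end{equation}
For $t=1$ this is \eqref{Ab}. In Steps 1--3, $u$ is any solution of \eqref{Abt}, and we write $f=f_\e[u]$ and $d=\det D^2u$. Positive constants $c,C$ depend only on $n,\theta,\Omega_0,\Omega,\rho,\varphi,\psi,F$, except in Steps 3 and 4, where they may also depend on $\e$. They never depend on $t$ or $u$.

\medskip
\noindent{\it Step 1: Testing the equation.}
Let $v$ be convex on $\ov\Omega$ with $v=\varphi_\e$ outside $\Omega_0$. We claim that
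\begin{equation}\label{key}
t\int_\Omega f\,(u-v)\,dx\leq\e\,(C-m).
\end{equation}
Suppose first that $v\in C^2(\ov\Omega)$. The matrix $U$ is divergence free, $u-v=0$ on $\p\Omega$, and $wU^{ij}u_{ij}=nd^\theta$. Two integrations by parts give
\begin{equation}\label{ibp}
\frac t\e\int_\Omega f\,(u-v)\,dx=n\int_\Omega d^\theta dx-\int_\Omega wU^{ij}v_{ij}\,dx-\int_{\p\Omega}\psi_t\,U^{\nu\nu}(u-\varphi_\e)_\nu\,dS .
\end{equation}
We bound the three terms on the right. For the first, $nd^\theta\leq n+nd^{1/n}\leq n+\Delta u$, so
\[
n\int_\Omega d^\theta dx\leq C+\int_{\p\Omega}|s|\,dS .
\]
The second is nonpositive, since $wU^{ij}v_{ij}\geq0$. By Lemma \ref{cvx}(b), the boundary integrand equals
\[
\psi_t\det(D_T^2\varphi+s\,\II)\,(s-a_\e|D\rho|).
\]
This is a polynomial of degree $n$ in $s$, with bounded coefficients and leading coefficient $\psi_t\det\II\geq c$. As $s\geq-C$, it is at least $c|s|^n-C$. Hence the right-hand side of \eqref{ibp} is at most
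\[
C+\int_{\p\Omega}\big(|s|-c|s|^n\big)\,dS\leq C-m,
\]
where we used $n\geq2$ and $m\leq C(1+|s|)$. This proves \eqref{key} for $v\in C^2(\ov\Omega)$.

For general $v$, take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\ov{\Omega_0}$, and standard mollifiers $\eta_j$. The functions $v_j=\zeta\,(v*\eta_j)+(1-\zeta)v$ are smooth, equal $\varphi_\e$ near $\p\Omega$, and converge uniformly to $v$. They are convex on a fixed neighborhood of $\ov{\Omega_0}$ and converge to $\varphi_\e$ in $C^2$ off that neighborhood. Hence $D^2v_j\geq-o(1)I_n$. Applying \eqref{ibp} to $v_j$ and letting $j\to\infty$, with $u$ fixed, proves \eqref{key}.

\medskip
\noindent{\it Step 2: The uniform bound.}
Let $v$ be as in Step 1. It is Lipschitz on $\ov{\Omega_0}$, so with the derivatives of $F$ evaluated at $(x,u,Du)$,
\[
\int_{\Omega_0}f\,(u-v)\,dx=\int_{\Omega_0}\big[F_z(u-v)+F_{p_i}(u-v)_i\big]dx-\int_{\p\Omega_0}(u-\varphi_\e)\,\nabla_pF\cdot\nu_0\,dS,
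\]
where $\nu_0$ is the outer unit normal of $\p\Omega_0$. By \eqref{hyp}, $F$ is convex in $(z,p)$, so the first integral on the right is at least $J(u)-J(v)$. By \eqref{hyp} and Lemma \ref{cvx}(a), $|\nabla_pF|\leq C(1+|Du|)\leq Cm$ on $\ov{\Omega_0}$. With $P=\|u-\varphi_\e\|_{L^2(\Omega\setminus\Omega_0)}$, we obtain
\begin{equation}\label{low}
\int_\Omega f\,(u-v)\,dx\geq J(u)-J(v)+\frac{P^2}\e-Cm\max_{\p\Omega_0}|u-\varphi_\e| .
\end{equation}
Since $F(x,\cdot,\cdot)$ lies above its tangent plane at $(0,0)$, we have $J(u)\geq-Cm$. So \eqref{low} with $v=\varphi_\e$ and Lemma \ref{cvx}(a) give
\[
\int_\Omega f\,(u-\varphi_\e)\,dx\geq\frac{P^2}\e-C_1m^2,\qquad m\leq C_2(1+P).
\]
From now on let $\e\leq\e_0:=(4C_1C_2^2)^{-1}$. If $m\geq2C_2$, then $P\geq m/(2C_2)$, so the last integral is nonnegative and \eqref{key} forces $m\leq C$. In either case,
\begin{equation}\label{unif}
\|u\|_{L^\infty(\Omega)}+\|Du\|_{L^\infty(\Omega_0)}\leq C .
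\end{equation}

\medskip
\noindent{\it Step 3: Estimates for $w$.}
Fix $\e\leq\e_0$. In $\Omega_0$ we have $f=F_z-F_{p_ix_i}-F_{p_ip_j}u_{ij}$. The first two terms are bounded by \eqref{unif}, and so is $f$ outside $\Omega_0$. Moreover, $0\leq F_{p_ip_j}u_{ij}\leq C_\ast\tr U$. This is trivial if $F^1\equiv0$, and it follows from \eqref{hyp} and $\Delta u=\tr U$ if $n=2$. Therefore
\begin{equation}\label{Lw}
-C(1+\tr U)\leq Lw\leq C\quad\text{in }\Omega .
\end{equation}

On the open set $\{w<1\}\cap\Omega$ we have $d>1$, and thus $1/w=d^{1-\theta}\leq d$. There
\[
L(\log w)\leq\frac{Lw}{w}\leq Cd=\frac Cn\,Lu .
\]
On the boundary of this set, $w\geq\min\{1,\min_{\p\Omega}\psi\}$. The maximum principle for $\log w-Cu/n$ and \eqref{unif} give $w\geq c$ in $\Omega$.

Next, by the arithmetic--geometric mean inequality,
\[
\tr U\geq d^{(n-1)/n}=w^{-\kappa},\qquad\text{where }\kappa=\frac{n-1}{n(1-\theta)}<1
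\]
because $\theta<1/n$. Hence \eqref{Lw} implies
\[
|Lw|+|L\psi_t|\leq C\big(1+(\sup w)^\kappa\big)\tr U .
\]
Applying \eqref{barrier} to $w-\psi_t$ with $b=\rho/\gamma$ gives $\sup w\leq C+C(\sup w)^\kappa$, so $w\leq C$.

We now know that $c\leq d\leq C$ and $|Lw|\leq C\tr U$. By Lemma \ref{holder}, there are $\beta\in(0,1)$ and $R>1$, independent of $t$ and $u$, such that $w$ belongs to
\[
\mathcal O=\big\{w\in C^\beta(\ov\Omega):\ \min w>1/R,\ \|w\|_{C^\beta(\ov\Omega)}<R\big\}.
\]

\medskip
\noindent{\it Step 4: Existence.}
The set $\mathcal O$ is bounded and open in $C^\beta(\ov\Omega)$ and contains the constant $1$. For $w\in\ov{\mathcal O}$, Theorem \ref{TWthm} provides the convex solution $u$ of
\[
\det D^2u=w^{1/(\theta-1)}\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\p\Omega,
\]
with $\|u\|_{C^{2,\beta}(\ov\Omega)}\leq C$. So $L$ is uniformly elliptic with H\"older coefficients and $f_\e[u]$ is bounded, uniformly for $w\in\ov{\mathcal O}$. By \cite[Theorems 9.1, 9.13 and 9.15]{GT}, the linear problem
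\[
\e LW=f_\e[u]\ \text{ in }\Omega,\qquad W=\psi\ \text{ on }\p\Omega
\]
has a unique solution $W=:Tw$, which is bounded in $W^{2,q}(\Omega)$ for each $q<\infty$, again uniformly. Thus $T:\ov{\mathcal O}\to C^\beta(\ov\Omega)$ has relatively compact range. It is continuous by these bounds and the uniqueness in the two Dirichlet problems.

Suppose that $w\in\ov{\mathcal O}$ and $w=tTw+1-t$ for some $t\in[0,1]$. Then $w\in W^{2,q}(\Omega)$ for all $q<\infty$. The equation $\log\det D^2u=(\theta-1)^{-1}\log w$ is uniformly elliptic at $u\in C^{2,\beta}(\ov\Omega)$. The usual difference quotient argument, with the linear Schauder and $L^q$ estimates, gives first $u\in C^{3,\beta}(\ov\Omega)$ and then $u\in W^{4,q}(\Omega)$ for all $q<\infty$. So $u$ solves \eqref{Abt}, and Step 3 shows that $w\notin\p\mathcal O$.

By homotopy invariance, the Leray--Schauder degree of $I-T$ on $\mathcal O$ at $0$ equals that of $w\mapsto w-1$, which is $1$. Hence $T$ has a fixed point. The corresponding $u$ solves \eqref{Ab}, and (i) is proved.

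\medskip
\noindent{\it Step 5: Convergence.}
Let $u_k$ and $\e_k$ be as in (ii), and write $\varphi_k=\varphi_{\e_k}$. For $v\in\bar S[\varphi,\Omega_0]$, the function $v+\varphi_k-\varphi$ is convex and equals $\varphi_k$ outside $\Omega_0$. Combining \eqref{key}, \eqref{low} and \eqref{unif} with $t=1$, we get for large $k$
\begin{equation}\label{final}
J(u_k)+\frac1{\e_k}\int_{\Omega\setminus\Omega_0}(u_k-\varphi_k)^2dx\leq J(v+\varphi_k-\varphi)+C\e_k+C\max_{\p\Omega_0}|u_k-\varphi_k| .
\end{equation}
By \eqref{unif} and convexity, a subsequence of $\{u_k\}$ converges locally uniformly in $\Omega$ to a convex function $u$. The gradients converge almost everywhere and are bounded on $\Omega_0$, so $J(u_k)\to J(u)$. Since $\varphi_k\to\varphi$ in $C^1(\ov\Omega)$, we also have $J(v+\varphi_k-\varphi)\to J(v)$.

Taking $v=\varphi$ in \eqref{final} gives $\int_{\Omega\setminus\Omega_0}(u_k-\varphi_k)^2dx\leq C\e_k$. Thus $u=\varphi$ on $\Omega\setminus\Omega_0$, which means that $u\in\bar S[\varphi,\Omega_0]$. In particular $u=\varphi$ on $\p\Omega_0$, so the last term of \eqref{final} tends to zero. Passing to the limit in \eqref{final} yields $J(u)\leq J(v)$ for every $v\in\bar S[\varphi,\Omega_0]$. This proves (ii).
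\end{proof}

\end{document}
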